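\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{fp}}
\newtheorem*{corB}{Corollary \ref{coherent}}
\newtheorem*{thmC}{Theorem \ref{lot}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\pe{\mathcal{P}}
\def\kp{\mathcal{K}_{\mathcal{P}}}
\def\FP{\mathrm{FP}}

\begin{document}

\title[Weakly $G$-slim complexes and coherence]{Weakly $G$-slim complexes, coherence, and a LOT without non-positive immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a diagrammatically reducible $2$-complex with non-positive immersions has coherent fundamental group. This settles Wise's coherence conjecture for such complexes, and in particular for all slim complexes. The main step is that, in the fundamental group of any diagrammatically reducible $2$-complex, subgroups of type $\FP_2$ are finitely presented. We also correct and strengthen a theorem of Barreto and Minian: a weakly $H$-slim complex whose reductions satisfy a minimality condition is slim and has coherent fundamental group, with no orderability assumption. Without the minimality condition the non-positive immersion property can fail, even if the group is left-orderable. From this example we build a reduced LOT whose complex does not have non-positive immersions, which disproves another conjecture of Wise.
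\end{abstract}

\maketitle

\section{Introduction}

A $2$-complex $X$ has non-positive immersions if every finite connected complex that immerses in $X$ is contractible or has Euler characteristic at most $0$. Wise proved that $\pi_1X$ is then locally indicable \cite{wi22}, that is, each of its nontrivial finitely generated subgroups maps onto $\Z$. He conjectured that $\pi_1X$ is also coherent, that is, its finitely generated subgroups are finitely presented \cite[Conjecture 12.11]{wi20}.

Coherence is known for mapping tori of free groups \cite{fh} and for complexes with uniform negative immersions \cite{lw}; see \cite{fls} for two-dimensional RFRS groups. The closest approach to the conjecture is due to Jaikin-Zapirain and Linton \cite{jl}. They showed that if $X$ has non-positive immersions, then the finitely generated subgroups of $\pi_1X$ are of type $\FP_2$. In general this property is weaker than finite presentability \cite{bb}. The two agree for subgroups of hyperbolic groups of cohomological dimension two \cite{ge96}, and for subgroups of groups acting on trees with coherent vertex stabilizers \cite[Theorem 1.3]{jl}. The latter result gives coherence when a suitable hierarchy is available, as it is for one-relator groups.

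A basic source of complexes with non-positive immersions is the class of slim complexes of Helfer and Wise \cite{hw}, defined by an invariant preorder on the edges of the universal cover. Barreto and Minian \cite{bm} introduced weakly $H$-slim complexes, for which the preorder lives on a regular covering with deck group $H$ (see Definition \ref{weakly}). Their main theorem \cite[Theorem 2.10]{bm} states that a weakly $H$-slim presentation complex with left-orderable fundamental group is slim. (All references to \cite{bm} are to the version of June 2025.) That statement needs a correction: the complex of $\langle a,b\mid b,\ a^2ba^{-1}b\rangle$ satisfies its hypotheses and does not have non-positive immersions (Example \ref{abalone}). One has to require that each $2$-cell traverses its minimal edge as few times as possible up to homotopy. We call such reductions taut. With this correction the orderability hypothesis can be removed, and the conclusion can be strengthened to include coherence.

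\begin{thmA}
Let $H$ be any group and let $X$ be a connected $2$-complex which is weakly $H$-slim with taut reductions. Then $X$ is slim and has non-positive immersions, and $\pi_1X$ is locally indicable and coherent.
\end{thmA}

The hard part is coherence. It comes from a general result on diagrammatically reducible (DR) complexes. These include slim complexes and locally CAT(0) $2$-complexes.

\begin{thmB}
Let $X$ be a connected DR $2$-complex and let $K\leq\pi_1X$ be of type $\FP_2$ over some field. Then there is an immersion of a finite aspherical $2$-complex into $X$ which maps its fundamental group isomorphically onto $K$. In particular, $K$ is finitely presented.
\end{thmB}

For subgroups already known to be finitely presented, finite DR classifying spaces were constructed by Hanlon and Mart\'inez-Pedroza \cite{hm}. Together with \cite{jl}, Theorem \ref{fp} proves Wise's conjecture for DR complexes.

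\begin{corB}
Let $X$ be a connected $2$-complex. Then $\pi_1X$ is coherent in each of the following cases.
\begin{enumerate}
\item $X$ is DR and has non-positive immersions.
\item $X$ is DR, and $\pi_1X$ is locally indicable with $b_2^{(2)}(\pi_1X)=0$.
\item $X$ has collapsing non-positive immersions.
\item $X$ is slim.
\end{enumerate}
\end{corB}

In (3), the immersed complexes of positive Euler characteristic are required to collapse to a point. We do not prove the conjecture for complexes that are not DR.

In Section \ref{applications} we apply these results to generalized Wirtinger presentations and Adian presentations. We then turn to labelled oriented trees (LOTs). A second conjecture of Wise predicts that all LOT complexes have non-positive immersions \cite[Conjecture 12.21]{wi20}, and a special case is established in \cite[Corollary 4.3]{bm}. We show that this conjecture is false.

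\begin{thmC}
There is a reduced LOT with nine vertices and infinite cyclic group whose $2$-complex admits an immersion from a finite connected complex of Euler characteristic $2$. In particular, it does not have non-positive immersions.
\end{thmC}

\section{Diagrammatically reducible complexes and coherence}

Our $2$-complexes and maps are combinatorial, edges are oriented, and attaching paths are cyclically reduced. When two cells have the same image under a map, the map pairs off their corners, and we speak of \emph{corresponding} vertices and edges. A map is an immersion (it is locally injective) if and only if two cells with the same image are equal as soon as one pair of corresponding vertices coincide. We fix a field $\F$, and use it as coefficients for chains and cochains unless we say otherwise.

\begin{definition}
An edge is \emph{free} for a set of $2$-cells if their attaching paths traverse it exactly once in total. A $2$-complex is \emph{finitely collapsible} if every nonempty finite set of $2$-cells has a free edge; equivalently, if every finite subcomplex collapses to a graph. A connected $2$-complex is \emph{DR} if its universal cover is finitely collapsible.
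\end{definition}

By a theorem of Corson \cite{co}, this agrees with the definition of DR by spherical diagrams given in \cite{ge87}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A direct limit of locally indicable groups is locally indicable.
\item Let $U\to V$ be an immersion with $U$ connected and $V$ finitely collapsible. Then $U$ is finitely collapsible, $H_2(U)=0$ with any coefficients, and $\pi_1U$ is locally indicable.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial finitely generated subgroup of the limit is a direct limit of epimorphisms between nontrivial finitely generated locally indicable groups. Applying $H_1(-;\Q)$ gives surjections between nonzero finite-dimensional spaces, so the limit is nonzero. This proves (1).

Given a nonempty finite set of $2$-cells of $U$, take a free edge for the set of their images. Any edge above it in one of the given cells is free, because the map is an immersion. So $U$ is finitely collapsible. It follows that $U$ has no nonzero $2$-cycles and that $\pi_1U$ is a direct limit of free groups.
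\end{proof}

We will obtain simple connectivity from the following theorem of Howie \cite[Corollary 5.5]{h81}.

\begin{thm}[Howie]\label{equations}
Let $P$ be a locally indicable group, let $F$ be a free group, and let $r_1,\ldots,r_n\in P*F$ have linearly independent images in $H_1(F;\Z)$. Then $P\to (P*F)/\langle\!\langle r_1,\ldots,r_n\rangle\!\rangle$ is injective.
\end{thm}

\begin{definition}
A homomorphism $P\to N$ is \emph{independent} if it can be identified with the natural map $P\to(P*F)/\langle\!\langle\mathbf r\rangle\!\rangle$, where $F$ is free and the family $\mathbf r$ is linearly independent in $H_1(P*F;\F)$. The rank of $F$ and the family $\mathbf r$ may be infinite.
\end{definition}

\begin{lemma}\label{independent}
\begin{enumerate}
\item If $P_0\to P_1\to\cdots$ is a finite or infinite sequence of independent homomorphisms, then $P_0\to\varinjlim P_n$ is independent.
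\item If $P$ is locally indicable and $H_1(P;\F)=0$, every independent homomorphism $P\to N$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_n=(P_{n-1}*F_n)/\langle\!\langle\mathbf r_n\rangle\!\rangle$ and lift $\mathbf r_n$ to $P_0*F_1*\cdots*F_n$. In the first homology of this group, $\mathbf r_n$ is linearly independent modulo the span of $\mathbf r_1,\ldots,\mathbf r_{n-1}$. All these generators and relators together present the limit, which proves (1).

In (2), the relators are linearly independent in $H_1(F;\F)$, hence in $H_1(F;\Z)$. An element of the kernel is a consequence of finitely many of them, so it is trivial by Theorem \ref{equations}.
\end{proof}

Given a map $U\to V$, we call a $2$-cell of $V$ \emph{multiple} if it has more than one preimage.

\begin{lemma}\label{gluing}
Let $q:U\to V$ be a finite-to-one immersion of connected $2$-complexes with $H_2(V)=0$. Suppose that the set $\mathcal M$ of multiple cells is finite and that each of its nonempty subsets has a free edge. Then $q_*:\pi_1U\to\pi_1V$ is independent.
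\end{lemma}

\begin{proof}
We use induction on $|\mathcal M|$. Suppose that $\mathcal M$ is empty. Take the mapping cylinder of $U^{(1)}\to V^{(1)}$. Attach the $2$-cells of $U$ at one end, and the $2$-cells of $V$ outside $q(U)$ at the other. This gives a two-dimensional CW-complex $V'\supseteq U$ and a homotopy equivalence $V'\to V$ extending $q$. Let $U'$ be the union of $U$ and the $1$-skeleton of $V'$, so that $\pi_1U'=\pi_1U*F$ with $F$ free. The remaining $2$-cells give linearly independent relators, by the exact sequence
\[0=H_2(V')\to H_2(V',U')\to H_1(U').\]

Now let $e$ be a free edge for $\mathcal M$, lying in $R\in\mathcal M$. Let $R_1,\ldots,R_d$ be the preimages of $R$, and let $e_j$ be the edge of $R_j$ above $e$. The $e_j$ are distinct, since $q$ is an immersion. We factor $q$ through a complex $V^*$. Its $1$-skeleton is $V^{(1)}$ with $e$ replaced by parallel edges $e^1,\ldots,e^d$. Lift $q$ to a map $q^*$ on $1$-skeleta by sending $e_j$ to $e^j$ and all other preimages of $e$ to $e^1$. For each $j$, attach a $2$-cell $R^j$ along the image of the attaching path of $R_j$. For each $2$-cell $S\neq R$ of $V$ attach one $2$-cell, along the image of the attaching path of a preimage of $S$, or along any lift of the attaching path of $S$ if there is no preimage. The choice of preimage is irrelevant, because multiple cells other than $R$ avoid $e$. So $q^*$ extends to an immersion $U\to V^*$, whose multiple cells are those of $\mathcal M\smallsetminus\{R\}$.

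Both $V^{*(1)}\cup R^1\cup\cdots\cup R^d$ and $V^{(1)}\cup R$ collapse onto $V^{(1)}\smallsetminus e$, and the remaining $2$-cells of $V^*$ and $V$ correspond bijectively. Hence $V^*\to V$ is a homotopy equivalence, and the inductive hypothesis applied to $q^*$ finishes the proof.
\end{proof}

\subsection*{A tower of quotients}
Until Theorem \ref{fp}, let $X$ be a connected DR complex such that $K=\pi_1X$ is of type $\FP_2$ over $\F$. We construct a cocompact $K$-complex $B$ immersed in $\tilde X$ and show that it is simply connected. The construction is a variant of the tower method \cite{h81,hm} in which only finitely supported functions are used to separate sheets. The choice of $B$ was suggested by Jaikin-Zapirain's use of $L^2$-closed subgroups of free groups \cite{ja}.

Choose a finite connected subgraph $\Theta\subseteq X$ with $\pi_1\Theta\to K$ onto, and let $\hat\Theta$ be its preimage in $\tilde X$. By the $\FP_2$ hypothesis, the $\F K$-module $H_1(\hat\Theta)$ is generated by finitely many closed paths. Attach to $\Theta$ a van Kampen diagram over $X$ for the image of each of them. We obtain a finite complex $Y$ with a $\pi_1$-surjective map $Y\to X$. Let $\hat Y\to Y$ be the pullback of $\tilde X\to X$. Then $\hat Y$ is connected and locally finite, the equivariant map $\hat Y\to\tilde X$ is finite-to-one, and
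\[H_1(\hat Y)=0.\]

Let $\Xi$ be a set of functions $\hat Y^{(0)}\to\F$. We define a quotient complex $Q(\Xi)$ of $\hat Y$. Two cells are identified if they have the same image in $\tilde X$ and each $\xi\in\Xi$ takes equal values on their corresponding vertices. Thus $Q(\emptyset)$ is the image of $\hat Y$ in $\tilde X$, and an inclusion $\Xi\subseteq\Xi'$ induces a surjection $Q(\Xi')\to Q(\Xi)$. All these complexes are connected and locally finite, and the maps between them are finite-to-one.

A function $\xi:\hat Y^{(0)}\to\F$ is \emph{admissible} for $\Xi$ if it has finite support and its coboundary $\delta\xi$ takes the same value on any two edges that are identified in $Q(\Xi)$. In that case, for two cells identified in $Q(\Xi)$, the difference $\xi(v)-\xi(v')$ is the same for all pairs $v,v'$ of corresponding vertices. Consequently, if all functions in $\Xi'\smallsetminus\Xi$ are admissible for $\Xi$, then $Q(\Xi')\to Q(\Xi)$ is an immersion.

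Put $\Xi_0=\emptyset$. Given a $K$-invariant set $\Xi_i$, write $B_i=Q(\Xi_i)$. If some function $\xi_i$ admissible for $\Xi_i$ separates two vertices that are identified in $B_i$, put $\Xi_{i+1}=\Xi_i\cup K\xi_i$. The group $K$ acts freely on each $B_i$, and $B_i/K$ is a quotient of $Y$. The number of vertices of $B_i/K$ increases at each step, so the process stops. We get equivariant immersions
\[B=B_m\to B_{m-1}\to\cdots\to B_0\subseteq\tilde X,\]
and every function admissible for $\Xi_m$ is constant on the fibres of $\hat Y^{(0)}\to B^{(0)}$. We denote by $q:\hat Y\to B$ and $f:B\to\tilde X$ the natural maps.

\begin{lemma}\label{nohom}
Every $\F K$-homomorphism $\theta:H_1(B)\to\F K$ is zero.
\end{lemma}

\begin{proof}
Let $\theta_1(z)$ be the coefficient of the identity in $\theta(z)$. For vertices $u,v$ of $\hat Y$ with $q(u)=q(v)$, choose a path $p$ from $u$ to $v$ and set $d(u,v)=\theta_1([q(p)])$. Since $H_1(\hat Y)=0$, this does not depend on $p$, and $d(u,v)+d(v,w)=d(u,w)$. Moreover, $d(gu,gv)$ is the coefficient of $g^{-1}$ in $\theta([q(p)])$, so it vanishes for all but finitely many $g\in K$. There are finitely many orbits of pairs $(u,v)$. Hence $d$ is nonzero on finitely many pairs.

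Choose a base vertex in each fibre of $q$, and define $\xi(v)=d(u,v)$, where $u$ is the base vertex of the fibre of $v$. Then $\xi$ has finite support. Let $e,e'$ be edges with $q(e)=q(e')$, going from $u$ to $v$ and from $u'$ to $v'$. If $p$ joins $u$ to $u'$, then $e^{-1}pe'$ joins $v$ to $v'$, and the images of these two paths are homologous. So $\xi(u')-\xi(u)=\xi(v')-\xi(v)$, and $\xi$ is admissible for $\Xi_m$. It is therefore constant on fibres, which means that $d=0$.

Finally, write a $1$-cycle $z$ of $B$ as $q_*c$ with $c\in C_1(\hat Y)$. Then $\partial c$ is a linear combination of differences $v-u$ with $q(u)=q(v)$. Since $H_1(\hat Y)=0$, the chain $c$ is a boundary plus a linear combination of paths $p$ as above. Thus $\theta_1([z])=0$, and $\theta=0$ by equivariance.
\end{proof}

In the next two lemmas we interpolate between $B_{i+1}$ and $B_i$ by complexes on which $K$ need not act. For fixed $i<m$ and $T\subseteq K$, put
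\[Q_T=Q(\Xi_i\cup T\xi_i).\]
So $Q_K=B_{i+1}$ and $Q_\emptyset=B_i$. Each $Q_T$ immerses in $\tilde X$, and so Lemma \ref{basic} applies to it. If $T\subseteq T'$ and $T'\smallsetminus T$ is finite, the immersion $Q_{T'}\to Q_T$ has finitely many multiple cells. Indeed, each of them is the image of a cell of $\hat Y$ meeting the support of some $g\xi_i$ with $g\in T'\smallsetminus T$. The first lemma uses finite sets $T$, and the second uses cofinite ones.

\begin{lemma}\label{acyclic}
$H_1(B)=0$.
\end{lemma}

\begin{proof}
We claim that a possibly infinite $2$-chain $z$ of $B$ with $\partial z=0$ and $f_*z=0$ is zero. Let $z_i$ be its image in $B_i$. Then $z_0=0$, since $B_0\subseteq\tilde X$. Suppose that $z_i=0$ and let $T\subseteq K$ be finite. The image of $z_{i+1}$ in $Q_T$ is supported above the multiple cells of $Q_T\to B_i$. It is thus a finite $2$-cycle, and it vanishes because $H_2(Q_T)=0$. Since fibres are finite, each $2$-cell of $B_{i+1}$ is the only preimage of its image in $Q_T$ for some finite $T$. Hence $z_{i+1}=0$, and the claim follows by induction.

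Write $C^*_c$ for finitely supported cochains. The dual of the vector space $C^2_c(B)$ consists of all possibly infinite $2$-chains, so the claim says that
\[C^2_c(B)=\delta C^1_c(B)+f^*C^2_c(\tilde X).\]
Let $R_1,\ldots,R_k$ represent the orbits of $2$-cells of $B$, and write the cochain dual to $R_j$ as $\delta\alpha_j+f^*\beta_j$, with $\alpha_j$ and $\beta_j$ finitely supported. For a finite $1$-cycle $z\in Z_1(B)$, let $D(z)$ be the unique finite $2$-chain of $\tilde X$ with boundary $f_*z$. Define
\[\rho(z)=\sum_{j=1}^k\sum_{g\in K}\bigl(\alpha_j(g^{-1}z)+\beta_j(g^{-1}D(z))\bigr)\,gR_j .\]
The sum is finite because the actions are free, and $\rho:Z_1(B)\to C_2(B)$ is an $\F K$-homomorphism. For $c\in C_2(B)$ we have $D(\partial c)=f_*c$, and so $\rho(\partial c)=c$. Therefore $H_1(B)$ is isomorphic to $\ker\rho$, a submodule of the free $\F K$-module $C_1(B)$. By Lemma \ref{nohom}, all coordinate projections vanish on this submodule.
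\end{proof}

\begin{lemma}\label{tower}
The homomorphism $\pi_1B\to\pi_1\tilde X=1$ is independent.
\end{lemma}

\begin{proof}
Lemma \ref{gluing} applies to the inclusion $B_0\subseteq\tilde X$. By Lemma \ref{independent} it remains to treat each map $B_{i+1}\to B_i$. Enumerate $K=\{g_1,g_2,\ldots\}$, put $T_n=K\smallsetminus\{g_1,\ldots,g_n\}$, and consider
\[B_{i+1}=Q_{T_0}\to Q_{T_1}\to Q_{T_2}\to\cdots.\]
Each of these maps induces an independent homomorphism, by Lemma \ref{gluing}. A vertex of $\hat Y$ lies in the support of $g\xi_i$ for only finitely many $g$. So two cells that are identified in $B_i$ are already identified in some $Q_{T_n}$, and $B_i$ is the direct limit of the sequence. Closed paths and van Kampen diagrams are finite, so $\pi_1B_i=\varinjlim\pi_1Q_{T_n}$. We conclude by Lemma \ref{independent}.
\end{proof}

\begin{thm}\label{fp}
Let $X$ be a connected DR $2$-complex and let $K\leq\pi_1X$ be of type $\FP_2$ over some field. Then there is an immersion of a finite aspherical $2$-complex into $X$ which maps its fundamental group isomorphically onto $K$. In particular, $K$ is finitely presented.
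\end{thm}

\begin{proof}
Passing to a covering, we can assume that $K=\pi_1X$. Let $B$ be as above. The group $\pi_1B$ is locally indicable by Lemma \ref{basic}, and $H_1(\pi_1B;\F)=0$ by Lemma \ref{acyclic}. By Lemmas \ref{tower} and \ref{independent}, it embeds in the trivial group. Since also $H_2(B;\Z)=0$, the complex $B$ is contractible. The required immersion is $B/K\to X$.
\end{proof}

We recall the definition of slim complex \cite{hw}, with the order reversed as in \cite{bm}. An element $e$ of a preordered set is \emph{strictly minimal} if no other element $e'$ satisfies $e'\leq e$.

\begin{definition}\label{slim}
A connected $2$-complex $X$ is \emph{slim} if the edges of $\tilde X$ carry a $\pi_1X$-invariant preorder with the following properties.
\begin{enumerate}
\item[(S1)] Among the edges of each $2$-cell $R$ exactly one, denoted $\min(R)$, is strictly minimal.
\item[(S2)] If $\min(R)$ lies in the boundary of a $2$-cell $R'\neq R$, then $\min(R')<\min(R)$.
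\item[(S3)] The attaching path of each $2$-cell $R$ traverses $\min(R)$ only once.
\end{enumerate}
\end{definition}

\begin{corollary}\label{coherent}
Let $X$ be a connected $2$-complex. Then $\pi_1X$ is coherent in each of the following cases.
\begin{enumerate}
\item $X$ is DR and has non-positive immersions.
\item $X$ is DR, and $\pi_1X$ is locally indicable with $b_2^{(2)}(\pi_1X)=0$.
\item $X$ has collapsing non-positive immersions.
\item $X$ is slim.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{jl}, finitely generated subgroups are of type $\FP_2$ over $\Z$ in the fundamental group of a $2$-complex with non-positive immersions, and in a locally indicable group of cohomological dimension at most two with $b_2^{(2)}=0$. DR complexes are aspherical, so (1) and (2) follow from Theorem \ref{fp}. Slim complexes have non-positive immersions \cite[Corollary 5.6]{hw}. It therefore suffices to check that $X$ is DR in cases (3) and (4). Let $\mathcal S$ be a nonempty finite set of $2$-cells of $\tilde X$.

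In case (3), take a finite connected subcomplex $C\subseteq\tilde X$ containing $\mathcal S$. Attach finitely many van Kampen diagrams to make it simply connected, and fold the result to an immersion $C'\to\tilde X$. Folding is $\pi_1$-surjective, so $\chi(C')\geq1$ and $C'$ collapses to a point. The map $C\to C'$ is injective because $C\to\tilde X$ is. The first cell of $\mathcal S$ removed in the collapse has an edge that is free for $\mathcal S$.

In case (4), choose $R\in\mathcal S$ such that no $R'\in\mathcal S$ has $\min(R')<\min(R)$. Then $\min(R)$ is free for $\mathcal S$, by (S2) and (S3).
\end{proof}

\section{Weakly $G$-slim complexes with taut reductions}

A pair of $2$-complexes $(W,T)$ is an \emph{elementary reduction} \cite{h82} if either $W=T\cup e$ for an edge $e$, or $W=T\cup e\cup R$ for an edge $e$ and a $2$-cell $R$ whose attaching path cannot be freely homotoped into $T$ within $T\cup e$. In the second case we call it an $(R,e)$-elementary reduction. The reduction is \emph{simple} if there is no $2$-cell, or if its attaching path is not homotopic in $T\cup e$ to a proper power. A subcomplex $W$ is a \emph{simple reduction} of $Z$ if, up to isolated vertices, $Z$ is the union of a finite or infinite sequence $W=W_0\subseteq W_1\subseteq\cdots$ in which each $(W_{n+1},W_n)$ is a simple elementary reduction.

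\begin{definition}
An $(R,e)$-elementary reduction $(W,T)$ is \emph{taut} if the attaching path of $R$ is not freely homotopic in $T\cup e$ to a path that traverses $e$ fewer times. Equivalently, it has no cyclic subpath $e^{\pm1}ue^{\mp1}$ with $u$ a null-homotopic closed path in $T$.
\end{definition}

This condition is part of Helfer and Wise's definition of enlargement \cite[Section 7]{hw}. It is not imposed in \cite{bm}, where the following notion was introduced.

\begin{definition}\label{weakly}
A connected $2$-complex $X$ is \emph{weakly $H$-slim} if there is a connected regular covering $Z\to X$ with deck group $H$, and an $H$-invariant preorder on the edges of $Z$, which satisfy (S1), (S2) and the following condition.
\begin{enumerate}
\item[(W)] For each $2$-cell $R$ of $Z$ there are a simple reduction $W$ of $Z$ and a simple $(R,\min(R))$-elementary reduction $(W,T)$.
\end{enumerate}
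If the pairs $(W,T)$ can be chosen taut, we say that $X$ is weakly $H$-slim \emph{with taut reductions}.
\end{definition}

We use three results of Howie: \cite[Theorem 4.3]{h81}, \cite[Theorem 4.2]{h82} and \cite[Corollary 3.4]{h82}. For the last one see also \cite[Lemma 7.2]{hw}.

\begin{thm}[Howie]\label{howie}
Let $(W,T)$ be a simple elementary reduction, and suppose that the components of $T$ have locally indicable fundamental groups.
\begin{enumerate}
\item The inclusion $T\to W$ is $\pi_1$-injective on each component.
\item The components of $W$ have locally indicable fundamental groups.
\item Suppose that $(W,T)$ is a taut $(R,e)$-elementary reduction, and that the attaching path of $R$ is a concatenation of two closed paths, both traversing $e$. Then neither of them is null-homotopic in $W$.
\end{enumerate}
\end{thm}

The next lemma is contained in \cite[Lemma 2.6 and Proposition 2.9]{bm}. It does not need tautness, and we include the short proof.

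\begin{lemma}\label{subcomplexes}
Let $Z$ be as in Definition \ref{weakly}. Every connected subcomplex of $Z$ has locally indicable fundamental group, and every simple reduction $W\subseteq Z$ is $\pi_1$-injective on each component.
\end{lemma}

\begin{proof}
The intersection of a simple elementary reduction with a subcomplex is either a trivial pair or a simple elementary reduction. Let $C\subseteq Z$ be a finite subcomplex containing a $2$-cell $R$, and take $(W,T)$ as in (W). Then $C$ is obtained from the smaller complex $C\cap T$ by reversing finitely many simple elementary reductions. By induction and Theorem \ref{howie}(2), the components of $C$ have locally indicable fundamental groups. Lemma \ref{basic}(1) extends this to infinite subcomplexes. The second assertion now follows from Theorem \ref{howie}(1).
\end{proof}

The proof of slimness below uses a lexicographic order, as in \cite{bm,hw}. The point is that only the fundamental group of the covering has to be ordered.

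\begin{thm}\label{main}
Let $H$ be any group and let $X$ be a connected $2$-complex which is weakly $H$-slim with taut reductions. Then $X$ is slim and has non-positive immersions, and $\pi_1X$ is locally indicable and coherent.
\end{thm}

\begin{proof}
Let $G=\pi_1X$, let $N=\pi_1Z\trianglelefteq G$, and let $p:\tilde X\to Z$ be the covering map. By Lemma \ref{subcomplexes}, $N$ is locally indicable, so it has a left order \cite{bh}.

On the edges of $Z$, let $\prec$ be the transitive relation generated by $\min(R)\prec e$ for each $2$-cell $R$ and each edge $e\neq\min(R)$ of $R$. By (S2) it has no cycles, so it is an $H$-invariant strict partial order. Choose a lift $\tilde a$ in $\tilde X$ of each edge $a$ of $X$. For $g,h\in G$, declare $g\tilde a<h\tilde b$ if
\[p(g\tilde a)\prec p(h\tilde b),\qquad\text{or}\qquad a=b\ \text{ and }\ g^{-1}h\text{ is a positive element of }N.\]
This is a $G$-invariant strict partial order, and it is total on each fibre of $p$. Hence each $2$-cell $\tilde R$ of $\tilde X$ has a least edge $\min(\tilde R)$, namely the least of its edges above $\min(p(\tilde R))$. This gives (S1).

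For (S2) it is enough to show that $\min(\tilde R)=\min(\tilde R')$ implies $\tilde R=\tilde R'$. By (S2) in $Z$ we have $p(\tilde R)=p(\tilde R')$, so $\tilde R'=n\tilde R$ for some $n\in N$. Then $n$ fixes the edge $\min(\tilde R)$, and $n=1$.

For (S3), let $R=p(\tilde R)$ and $e=\min(R)$, and take a taut pair $(W,T)$ as in (W). Suppose that $\tilde R$ traverses $\tilde e=\min(\tilde R)$ at least twice. Up to cyclic permutation and inversion, its attaching path is $\tilde e\tilde P_1\tilde e^{\,\epsilon}\tilde P_2$ with $\epsilon=\pm1$. Put $P_i=p(\tilde P_i)$. By Lemma \ref{subcomplexes}, a path in $W$ with a closed lift to $\tilde X$ is null-homotopic in $W$. If $\epsilon=1$, then $eP_1$ is null-homotopic in $W$, and the decomposition $(eP_1)(eP_2)$ contradicts Theorem \ref{howie}(3). If $\epsilon=-1$, then $P_1$ and $P_2$ are closed and null-homotopic in $W$. Theorem \ref{howie}(3), applied to $(eP_1e^{-1})P_2$, shows that $P_2$ does not traverse $e$. So $P_2$ is null-homotopic in $T$ by Theorem \ref{howie}(1), which contradicts tautness.

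Thus $X$ is slim. It has non-positive immersions by \cite[Corollary 5.6]{hw}. The group $G$ is locally indicable by \cite{wi22} and coherent by Corollary \ref{coherent}.
\end{proof}

Tautness cannot be omitted, even when $\pi_1X$ is left-orderable.

\begin{example}\label{abalone}
Let $X$ be the complex of $\langle a,b\mid b,\ r\rangle$, where $r=a^2ba^{-1}b$. It is simply connected. Take $H=1$ and $a<b$. The minimal edges of the two $2$-cells are $b$ and $a$ respectively, and (S2) holds. Let $T$ be the disc $\langle b\mid b\rangle$. The pair formed by $T$ and its vertex is a simple elementary reduction. So is $(X,T)$, because $r$ generates $\pi_1(T\cup a)\cong\Z$. Hence $X$ is weakly $H$-slim.

Let $\Theta$ be the graph with vertices $1,2,3,4$ and labelled edges
\[1\xrightarrow{a}2\xrightarrow{a}3\xrightarrow{a}4,\qquad 1\xrightarrow{b}1,\qquad 3\xrightarrow{b}2,\qquad 4\xrightarrow{b}4.\]
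It immerses in $X^{(1)}$. The word $r$ labels the closed paths through the vertices $1,2,3,2,1,1$ and $2,3,4,4,3,2$. Attach $2$-cells along these two paths and along the two $b$-loops. The resulting complex immerses in $X$ and has Euler characteristic $4-6+4=2$. So $X$ does not have non-positive immersions, and it is not slim.
\end{example}

The complex $X$ is the abalone, a spine of the $3$-ball \cite{ik}. The immersed complex is the boundary sphere of that ball, an instance of a construction of Chemtov and Wise \cite{cw}; other contractible complexes without non-positive immersions are given in \cite{fi}. The example contradicts \cite[Theorem 2.10]{bm}. The step that fails is \cite[Lemma 2.5]{bm}, which states Theorem \ref{howie}(3) without tautness.

\section{Wirtinger presentations, Adian presentations and LOTs}\label{applications}

We write $\kp$ for the standard $2$-complex of a presentation $\pe$. Following \cite{bm}, a presentation of a group $G$ with $n$ generators and $k$ cyclically reduced relators is a \emph{generalized Wirtinger presentation} if $H_1(G;\Z)\cong\Z^{n-k}\neq0$. Let $\varphi:G\to\Z$ be an epimorphism that is non-negative on the generators. A relator lifts to a closed path in the corresponding covering, whose vertices are the integers. Call an occurrence of a generator in the relator \emph{lowest} if the corresponding oriented edge starts at the least vertex of this path. The relators are \emph{weakly concatenable} if they can be listed as $r_1,\ldots,r_k$, and generators $x_1,\ldots,x_k$ can be chosen, so that the lowest occurrences of $x_j$ in $r_j$ have nonzero exponent sum and $x_j$ has no lowest occurrence in $r_1,\ldots,r_{j-1}$.

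Weak concatenability alone does not give non-positive immersions, contrary to \cite[Theorems 3.4 and 3.6]{bm}. Indeed, $\langle a,b,t\mid b,\ a^2ba^{-1}b\rangle$ is a generalized Wirtinger presentation of $\Z$. It is weakly concatenable with $x_1=b$ and $x_2=a$, and its complex contains that of Example \ref{abalone}. The corrected statement is the following.

\begin{corollary}\label{wirtinger}
Let $\pe$ be a generalized Wirtinger presentation of $G$ with weakly concatenable relators. Suppose that, whenever two cyclically consecutive lowest occurrences of $x_j$ in $r_j$ have opposite signs, the subword between them is nontrivial in $G$. Then $\kp$ is slim and $G$ is coherent. This holds in particular if, for each $j$, the lowest occurrences of $x_j$ in $r_j$ all have the same sign.
\end{corollary}

\begin{proof}
By \cite[Proposition 3.3]{bm} and its proof, $\kp$ is weakly $\Z$-slim, and a lift of $r_j$ traverses its minimal edge exactly at the lowest occurrences of $x_j$. (That proof does not use \cite[Lemma 2.5]{bm}.) The extra hypothesis makes the reductions taut, so Theorem \ref{main} applies.
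\end{proof}

An \emph{Adian presentation} has relations $u_i=v_i$ between nonempty positive words. It determines two graphs on the set of generators, each with one edge for each relation. In one graph the edge joins the first letters of $u_i$ and $v_i$, and in the other it joins their last letters. The results of \cite{bm} on these presentations (Theorem 4.1 and Corollary 4.3 there) remain valid, and their hypothesis on $H_1$ is unnecessary.

\begin{corollary}\label{adian}
Let $\pe$ be a finite Adian presentation of $G$ with cyclically reduced relators, in which $u_i$ and $v_i$ have the same length for each $i$. If one of the two graphs is a forest, then $\kp$ is slim. Hence it has non-positive immersions and $G$ is coherent.
\end{corollary}

\begin{proof}
Reversing all edges of $\kp$ if necessary, we can assume that the graph of first letters is a forest. Choose a root in each component, and order the generators so that each one precedes its parent. Let $\varphi:G\to\Z$ send each generator to $1$. To the lift of a generator $a$ starting at $g\in G$ assign the pair $(\varphi(g),a)$, and compare edges by the lexicographic order of these pairs.

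In the $2$-cell of $u_i=v_i$ based at $g$, only the first edges of $u_i$ and $v_i$ start at the least height $\varphi(g)$. The smaller of the two is labelled by the endpoint $x_i$ of the $i$-th edge of the forest that is farther from the root. This gives (S1) and (S3). The $x_i$ are distinct, so distinct $2$-cells have distinct minimal edges, and (S2) follows. Now apply \cite[Corollary 5.6]{hw} and Corollary \ref{coherent}.
\end{proof}

\subsection*{A LOT without non-positive immersions}

A LOT is a finite oriented tree whose edges are labelled by its vertices. Its presentation has the vertices as generators, and a relator $v^{-1}\lambda^{-1}u\lambda$ for each edge $u\xrightarrow{\lambda}v$. A LOT is \emph{reduced} if no edge is labelled by one of its endpoints, every leaf occurs as a label, and no two edges with the same label share their initial vertex or their terminal vertex \cite{h85}.

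Our example comes from multiplying the relator $r$ of Example \ref{abalone} by a consequence of $b$, chosen so that the product says that two elements of a free basis are conjugate.

\begin{thm}\label{lot}
There is a reduced LOT with nine vertices and infinite cyclic group whose $2$-complex admits an immersion from a finite connected complex of Euler characteristic $2$. In particular, it does not have non-positive immersions.
\end{thm}

\begin{proof}
Let $\Gamma$ be the LOT
\[y\xrightarrow{\;t\;}x\xleftarrow{\;y\;}v_1\xrightarrow{\;t\;}v_2\xrightarrow{\;x\;}v_3\xleftarrow{\;t\;}v_4\xrightarrow{\;x\;}v_5\xleftarrow{\;t\;}v_6\xleftarrow{\;y\;}t.\]
It is reduced by inspection. The squares of its last seven edges fit together along $v_1,\ldots,v_6$ to form a single $2$-cell. So the complex of $\Gamma$ is a subdivision of the complex $X$ of $\langle x,y,t\mid s_1,s_2\rangle$, where
\[s_1=xt^{-1}y^{-1}t,\qquad s_2=x^{-1}utu^{-1},\qquad u=y^{-1}txt^{-1}xt^{-1}y^{-1}.\]
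Both relators are cyclically reduced. Immersed complexes can be subdivided in the same way, so it suffices to work with $X$.

In the free group $F$ on $x,y,t$, put $a=tx^{-1}$ and $b=s_1$. Then $ab=y^{-1}t$, so $a,b,t$ is a basis of $F$. The element $w=aba^{-1}b$ satisfies
\[w=(y^{-1}t)(xt^{-1})(xt^{-1}y^{-1}t)=ut.\]
Therefore $s_2=t^{-1}awtw^{-1}$, which is conjugate to
\[s=aw\cdot tw^{-1}t^{-1}=a^2ba^{-1}b\cdot t\,b^{-1}ab^{-1}a^{-1}\,t^{-1}.\]
Modulo $b$ we have $s=a$, so $\pi_1X\cong\Z$.

Enlarge the graph $\Theta$ of Example \ref{abalone} by adding, for $i=1,2$, two vertices $i',i''$, edges
\[i\xrightarrow{t}i'\xrightarrow{a}i'',\]
and a $b$-loop at each of $i'$ and $i''$. The new graph has $8$ vertices and $14$ edges, and it immerses in the rose on $a,b,t$. Its fundamental group is thus a subgroup $L\leq F$ of rank $7$. The graph has six loops labelled $b$, and two closed paths labelled $s$, based at $1$ and at $2$. These eight paths are cyclically reduced, and none is a cyclic permutation of another. They determine eight distinct conjugacy classes of $L$, each consisting of conjugates in $F$ of $s_1$ or $s_2$.

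Now let $\Theta_L$ be the Stallings graph \cite{st} of $L$ with respect to the basis $x,y,t$. It is finite and connected, it immerses in $X^{(1)}$, and $\chi(\Theta_L)=-6$. Each of the eight classes is represented by a closed path in $\Theta_L$ labelled $s_1$ or $s_2$. Two of these paths with the same label are different, so they have no corresponding vertices in common. Attaching a $2$-cell along each path gives an immersion $Y\to X$ with $\chi(Y)=-6+8=2$.
\end{proof}

If we also add a $t$-loop at the vertex $3$, the same proof gives an immersed complex with Euler characteristic $1$ whose fundamental group maps onto $\Z$. So the complex of $\Gamma$ also fails the weaker form of non-positive immersions used in \cite{jl,wi22}, in which immersed complexes of positive Euler characteristic need only be simply connected.

\end{document}
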